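# Tamagawa measures of $F$-crystals and the Bloch–Kato formula in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Tamagawa measures for $F$-crystals over a global field of characteristic $p$, with arbitrary bad reduction, and prove the $p$-part of the Bloch–Kato formula.

**Contents**

§1. Introduction.
§2. Syntomic complexes.
§3. Local measures.
§4. The determinant of the Selmer complex.
§5. Mordell–Weil groups and duality.
§6. The Tamagawa number formula.
§7. Complements.

## 1. Introduction

For a motive $M$ of weight $\le -3$ over a number field, Bloch and Kato [BK] conjectured that
$$\mathrm{Tam}(M)=\#H^0(M^*(1)\otimes\mathbb Q/\mathbb Z)\,/\,\#\text{Ш}(M).$$
Over a global field $K$ of characteristic $p$, they deduced the prime-to-$p$ part from Grothendieck's trace formula ([BK] 5.21). For the $p$-part, Kato [Ka] defined the syntomic complex of an $F$-crystal and, for crystals with log poles, wrote the $L$-value as an Euler characteristic. He left three problems open ([Ka] 6.4): to construct the local and global measures, to remove semi-stability, and to include regulators. We solve them for $F$-crystals with arbitrary rank and Hodge numbers.

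Let $D$ be an $F$-crystal on an affine curve with function field $K$, whose isocrystal is overconvergent. Every smooth projective variety over $K$ gives such crystals, whatever its reduction. Suppose for simplicity that $D$ is pure of negative weight $\ne-2$. To each place $v$ we attach locally compact groups $A^0(K_v)$ and $A^1(K_v)$, the first being the analogue of $H^1_f$. A measure on the tangent complex of $D$ determines Haar measures on these two groups, up to a common factor (Theorem 3.5). Our main result (Theorem 6.2) is the formula
$$L^*(D)\equiv\#\text{Ш}(D)\cdot\mathrm{Reg}(D)\cdot\frac{\mu^0(A^0(\mathbb A)/A(K)_{\rm tors})}{\mu^1(J)}\quad\bmod\mathbb Z_p^\times$$
for the leading term of the $L$-function, valid whenever the regulator is non-zero. Here $J$ is the Pontryagin dual of $H^0(K,D^*(1)\otimes\mathbb Q/\mathbb Z)$. It can be infinite (7.1), which is why its order is replaced by its volume.

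In weight $\le-3$ the regulator is $1$, and we obtain the Tamagawa number formula unconditionally, at all primes, for all motives $h^m(V)(j)$ of such weight (Theorem 6.6). A formula in terms of determinants holds with no condition on weights, zeros or poles (Theorem 4.3).

The difficulty at a bad place is that there need be no lattice over a power series ring which is stable under the connection and Frobenius. Descent from a semi-stable covering loses powers of $p$. We use instead an acyclic subcomplex of the syntomic complex over the Robba ring, whose integral part is a $p$-adically small perturbation of an ordinary lattice. It is constructed in Section 3. In Section 4 we compute the determinant of the global quotient by deforming $1-\varphi$ to $1$. Sections 5 and 6 translate the result into arithmetic terms.

The closest earlier result is that of Kato and Trihan [KT] for abelian varieties with arbitrary reduction. From it we take the idea of comparing small open subgroups of local points and of the Lie algebra. Euler characteristic formulas on proper varieties are due to Milne [Mi], to Kato [Ka], to Nguyen [Ng] in families, and to Mondal [Mo] for $F$-gauges. Brinon and Trihan [BT] allow zeros and poles and treat overconvergent $F$-isocrystals, using groups attached to log lattices on a hypercovering, whose existence is assumed. Lazda [Laz] proves local duality for syntomic cohomology and announces a global duality; we prove the one global statement we need. Discarding a subspace on which Frobenius contracts is a device from the work of Anderson [An], V. Lafforgue [Laf] and Taelman [Ta] on $L$-functions with values in characteristic $p$.

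## 2. Syntomic complexes

**2.1.** Let $C$ be the proper smooth curve over $\mathbb F_p$ with function field $K$. Let $U\subset C$ be a non-empty affine open set, and let $S=C\smallsetminus U$. For $x\in\mathbb Q_p^\times$ put $[x]=|x|_p^{-1}$.

Fix a lifting of $C$ to $\mathbb Z_p$. Let $R=R_U$ be the Monsky–Washnitzer ring of $U$. Let $R_K=\varinjlim_{U'\subset U}R_{U'}$, a discrete valuation ring with residue field $K$.

For a place $v$ with residue field $k_v$ and a lifted uniformizer $t$, let $\mathcal R_v$ be the Robba ring over $W(k_v)[1/p]$, with its usual inductive limit topology. Let $\mathcal O_v\subset\mathcal R_v$ be the subring of series with coefficients in $W(k_v)$, so that $\mathcal O_v/p=K_v$. Let $\mathcal O_v^+\subset\mathcal R_v^+$ be the subrings of power series.

We have maps $R_K\to\mathcal O_v$ for all $v$, and $R\to\mathcal O_v^+$ for $v\in U$. An element of the $p$-adic completion $\hat R$ lies in $R$ if its expansion at each $v\in S$ lies in $\mathcal O_v$. (A finite map reduces this to the affine line.)

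Fix a Frobenius lifting $\sigma$ of $R$. It extends to all these rings. We write $\omega$ for the module of continuous differentials.

**2.2.** Let $D$ be an $F$-crystal on $U$ in the sense of [Ka] 2.1. Thus it is locally free, and its Frobenius may have denominators. **We assume throughout that $D[1/p]$ is overconvergent.** Intersecting $D$ with the overconvergent module, we regard $D$ as a finite projective $R$-module with a connection $\nabla$, together with a $\sigma$-linear map $\varphi$ on $D[1/p]$.

Put $\check D=D^*(1)$. Objects attached to $\check D$ carry a check.

**2.3.** Let $\mathfrak a$ be one of the rings in 2.1. Let $\mathrm{DR}(D)$ be the de Rham complex of $D\otimes\mathfrak a$, and let $X(\mathfrak a)=\mathrm{DR}(D)[1/p]$. Let $D'$ be the $\mathfrak a$-span of $\varphi(D)$. Define subcomplexes of $X(\mathfrak a)$ by
$$\mathcal Q(\mathfrak a)=\big[\{x\in D'\mid\nabla x\in pD'\otimes\omega\}\to pD'\otimes\omega\big],\qquad\mathcal P(\mathfrak a)=\mathcal Q(\mathfrak a)\cap\mathrm{DR}(D).$$
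Then $\varphi(\mathrm{DR}(D))\subset\mathcal Q$. The syntomic complex and the tangent complex are
$$\mathcal S=\mathcal P\oplus\mathcal Q[-1]\ \text{ with }\ d(x,y)=(\nabla x,\ (1-\varphi)x-\nabla y),\qquad\mathcal T=\mathcal Q/\mathcal P.$$
Fix $a\geq 1$ with $p^a\mathcal T=0$. We write $H^i(K,D\otimes\mathbb Q/\mathbb Z)$ for the cohomology of $\mathcal S(R_K)\otimes\mathbb Q/\mathbb Z$, and define $H^i(K_v,D\otimes\mathbb Q/\mathbb Z)$ likewise using $\mathcal O_v$.

After completion, $\mathcal P$ and $\mathcal Q$ are the complexes $N_0\mathrm{DR}(D)$ and $N_{(-\infty)}\mathrm{DR}(D)$ of [Ka] 3.2, which are due to Ogus [Og]. So $\mathcal S$ and $\mathcal T$ are the complexes of [Ka] 4.1 and 4.4. (Kato assumes that $D$ is uniform, which is automatic on a dense open set.) For a $p$-divisible group, $\mathcal T$ is quasi-isomorphic to the Lie algebra ([Ka] 4.5).

**2.4.** Let $M$ be $\mathcal P^i$ or $\mathcal Q^i$. Then $M(R)$ is a finite $\sigma(R)$-module. It is defined by intersections and by the kernel of the $\sigma(R)$-linear map $\nabla \bmod p$. Hence it commutes with flat base change to $\sigma(R_K)$, $\sigma(\mathcal O_v)$ and $\sigma(\mathcal O_v^+)$. Since $D$ and $D'$ are projective, $M(R)=X^i(R)\cap M(\mathcal O_v)$.

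Identifying $\mathcal O(U)^p$ with $\mathcal O(U)$, we see that $M(R)/p$ is a vector bundle on $U$. Its sections over $K$, over $K_v$ and over the valuation ring of $K_v$ are $M(R_K)/p$, $M(\mathcal O_v)/p$ and $M(\mathcal O_v^+)/p$.

The group $\mathcal T^i(\mathcal O_v)$ is locally compact for the $t$-adic topology. Filtering by powers of $p$, we see that $\mathcal T^i(R)$ is discrete and cocompact in $\bigoplus_{v\in S}\mathcal T^i(\mathcal O_v)$.

**2.5.** Change of Frobenius. Let $\sigma_1$ be another Frobenius lifting of $\mathcal O_v$, and let $\varphi_1$ be the corresponding Frobenius of $X(\mathcal R_v)$. With $\partial=\nabla(d/dt)$, define $h$ to be $0$ on $X^0$, and put
$$h(x\,dt)=\sum_{n\ge1}\frac{(\sigma_1t-\sigma t)^n}{n!}\,\varphi(\partial^{n-1}x).$$
This series converges by overconvergence. It is the integral from $\sigma$ to $\sigma_1$, and does not depend on $t$. Taylor's formula gives
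$$\varphi_1-\varphi=h\nabla+\nabla h,\qquad h(D\otimes\omega)\subset pD'\subset\mathcal Q^0.$$
Hence $D'$, $\mathcal P$ and $\mathcal Q$ do not depend on the lifting. The map $\theta(x,y)=(x,y+hx)$ is a topological isomorphism from the syntomic complex for $\sigma_1$ to that for $\sigma$, over $\mathcal O_v$ and over $\mathcal R_v$. If $v\in U$ and $\sigma_1(t)=t^p$, the same holds over $\mathcal O_v^+$ and $\mathcal R_v^+$.

**2.6.** We use the following known results. Put
$$X_c=\Big(\bigoplus_{v\in S}X(\mathcal R_v)\Big)\Big/X(R),$$
and let $\mathcal S_c$ be the mapping fiber of $1-\varphi$ on $X_c$.

(1) $H^i(X_c)$ is the rigid cohomology $H^{i+1}_c=H^{i+1}_c(U,D[1/p])$. It is finite dimensional, and the sum of the traces of residues identifies it with the dual of $H^{1-i}(\check X(R))$. See [Cr] §8 and 9.5, which apply by the local monodromy theorem of André, Kedlaya and Mebkhout ([Ke1]).

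(2) The $L$-function of $D$ on $U$ is $L_U(D,u)=\det(1-u\varphi\,|\,H^1_c)/\det(1-u\varphi\,|\,H^2_c)$, with determinants over $\mathbb Q_p$ ([EL]).

(3) Restriction from overconvergent $F$-isocrystals on $U$ to $(\varphi,\nabla)$-modules over $\hat R_K[1/p]$ is fully faithful. This is [Ke2] Theorem 1.1, combined with [dJ] Theorem 1.1 for the local rings of $U$.

**2.7.** For every place $v$ put $P_v(u)=\det_{\mathbb Q_p}(1-u\varphi\,|\,H^0(X(\mathcal R_v)))$. For $v\in U$ this is the usual Euler factor. Put $L(D,u)=\prod_vP_v(u)^{-1}$. We consider the following condition.

**(H)** $P_v(1)\ne0$ for all $v$, and $\mathrm{Hom}(D,\mathbf 1(1))=0$.

The first part says that $H^0(\mathcal S(\mathcal R_v))=0$. It implies that $\mathcal S(\mathcal R_v^+)$ is acyclic for $v\in U$, because the connection is trivial on the open disc. The second part says that $1-\varphi$ is bijective on $H^2_c$.

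If $D$ is pure of weight $w$, the weights of $H^0(X(\mathcal R_v))$, $H^1_c$ and $H^2_c$ are $\le w$, $\le w+1$ and $w+2$ respectively ([Cr] §10, [Ke3]). So (H) holds for $w<0$, unless $w=-2$ and $D[1/p]$ has $\mathbf 1(1)$ as a quotient.

## 3. Local measures

**3.1.** Define
$$\mathcal A_v=\mathcal S(\mathcal R_v)/\mathcal S(\mathcal O_v),\qquad A^i(K_v)=H^i(\mathcal A_v),$$
with the subquotient topology coming from $\mathcal R_v$. If $P_v(1)\ne0$, then
$$A^0(K_v)=\mathrm{Ker}\big(H^1(\mathcal S(\mathcal O_v))\to H^1(\mathcal S(\mathcal R_v))\big).$$
This group of overconvergent classes which split over the Robba ring is our analogue of $H^1_f$.

The torsion subcomplex of $\mathcal A_v$ is $\mathcal S(\mathcal O_v)\otimes\mathbb Q/\mathbb Z$. So we have a Kummer sequence
$$0\to A^0(K_v)\otimes\mathbb Q/\mathbb Z\to H^1(K_v,D\otimes\mathbb Q/\mathbb Z)\to A^1(K_v).\tag{3.1.1}$$

**3.2.** A *measure* on a pair $(G^0,G^1)$ of locally compact abelian groups is a pair $\mu=(\mu^0,\mu^1)$ of Haar measures, taken up to a common positive factor. We put $c\mu=(c\mu^0,\mu^1)$.

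Let $E^i\to G^i$ be continuous open homomorphisms with finite kernels, where $E^i$ is compact. We write $\mu^i(E^i)$ for the volume of the image times the order of the kernel, and we put $\mu(E^\bullet)=\mu^0(E^0)/\mu^1(E^1)$.

**3.3.** A *frame* at $v$ consists of a coordinate $t$, a Frobenius lifting $\sigma_1$ of $\mathcal O_v$, and a basis $(e_l)$ of each $\mathcal Q^i(\mathcal O_v)$ over the subring of $\mathcal O_v$ of series in $s=t^p$. Such bases exist because this subring is a discrete valuation ring.

Each $x\in X^i(\mathcal R_v)$ has a unique expansion $\sum a_{n,l}s^ne_l$. Put $|x|_\rho=\sup|a_{n,l}|\rho^n$ for $\rho\le1$. Thus $\mathcal Q(\mathcal O_v)=\{x : |x|_1\le1\}$.

For $N>0$ put $N^0=3N$ and $N^1=2N$. Let $B^i\subset X^i(\mathcal R_v)$ be the Fréchet space of series involving only $n\ge N^i$. Let $\pi$ be the truncation onto $B=B^0\oplus B^1$. The groups $\mathcal P_N=\mathcal P(\mathcal O_v)\cap B$ and $\mathcal Q_N=\mathcal Q(\mathcal O_v)\cap B$ are finite $W(k_v)[[s]]$-modules, and are compact in $B$. The quotients $\mathcal Q_N/\mathcal P_N$ form a basis of compact open subgroups of $\mathcal T(\mathcal O_v)$.

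In general $B$ is stable under neither $\nabla$ nor Frobenius. We take the subcomplex which it generates:
$$\Lambda_v=\theta(B\oplus0)+d\,\theta(B\oplus0)\subset\mathcal S(\mathcal R_v),\qquad\Lambda_v^\circ=\Lambda_v\cap\mathcal S(\mathcal O_v).$$

**Proposition 3.4.** *For $N\gg0$, the complex $\Lambda_v$ is continuously contractible, $\Lambda_v^\circ$ is compact, and $\Lambda_v/\Lambda_v^\circ\to\mathcal A_v$ is an open embedding.*

It follows that $E^i_v:=H^i(\Lambda_v/\Lambda_v^\circ)$ is topologically isomorphic to the pro-$p$ group $H^{i+1}(\Lambda_v^\circ)$, and vanishes unless $i=0,1$. The maps $E_v^i\to A^i(K_v)$ are continuous and open. They play the role of the exponential map.

**Theorem 3.5.** *Assume (H), and let $v$ be any place. For $N\gg0$ the maps $E^i_v\to A^i(K_v)$ have finite kernels, so the groups $A^i(K_v)$ are locally compact and Hausdorff. For each measure $\nu_v$ on $\mathcal T^\bullet(\mathcal O_v)$, there is a unique measure $\mu_v$ on $(A^0(K_v),A^1(K_v))$ such that*
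$$\mu_v(E_v^\bullet)=\nu_v(\mathcal Q_N/\mathcal P_N)\tag{3.5.1}$$
*for every frame and all sufficiently large $N$.*

In particular, $\mu_v$ depends only on $D\otimes\mathcal O_v$ and $\nu_v$. We prove 3.4 in 3.6–3.8. Theorem 3.5 will be proved in Section 6.

**3.6.** For later use we treat all $v\in S$ together. (Any given place belongs to $S$ after shrinking $U$.) Fix frames and integers $N_v\ge N_0>0$. Write $X=\bigoplus_{v\in S}X(\mathcal R_v)$, and define $B,\pi,h,\Lambda,\Lambda^\circ,\mathcal P_N,\mathcal Q_N$ as the corresponding sums.

Let $\pi_0$ be the truncation for $N_0$. Let $\xi:\mathrm{Ker}\,\pi_0\to X$ be a graded $\mathbb Q_p$-linear map with $|\xi x|_1\le|x|_1$, and put
$$\tilde\pi=\pi+\pi\xi(1-\pi_0).$$
This is a projection onto $B$, bounded for each $|\ |_\rho$. For 3.4 we take $\xi=0$.

There is $\rho_0<1$ such that for $\rho_0\le\rho<1$ and $b\in B$,
$$|\nabla b|_\rho\le c_\rho|b|_\rho,\qquad|fb|_\rho\le c_\rho|b|_{\rho^p}\quad(f=\varphi,\varphi_1,h),\tag{3.6.1}$$
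with $c_\rho$ independent of the $N_v$. Indeed, for $\rho$ near $1$, the norm $|\ |_\rho$ is equivalent to the usual norm on the circle $|t|=\rho^{1/p}$, and a Frobenius lifting maps this circle to $|t|=\rho$. This proves the bounds for $\nabla,\varphi,\varphi_1$. For $h$, note that the norm of $\sigma_1t-\sigma t$ tends to a limit $\le 1/p$ as $\rho\to1$. By overconvergence, for any $\lambda>1$ the norm of $\partial^n/n!$ is $O(\lambda^n)$ on each circle close enough to the boundary. The bound for $h$ follows.

Define a rescaled norm on $X$ by
$$\|x\|=\max_{v,i}\ \rho_0^{-N_v^i}|x_v^i|_{\rho_0}.$$
We have $\|x\|\le|x|_1$ on $B$, and $|x|_1\le\|x\|$ on $\mathrm{Ker}\,\pi$. Hence
$$\|\tilde\pi x\|\le\min(\|x\|,|x|_1),\qquad|(1-\tilde\pi)x|_1\le\|x\|.\tag{3.6.2}$$
We extend the norms and projections to $X\oplus X[-1]$, and put $\mathbf B=B\oplus B[-1]$.

For a parameter $u$, define $d_u$ and $\theta_u$ by replacing $\varphi,h$ with $u\varphi,uh$. On $\mathbf B$ define
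$$\iota_u(b,b')=\theta_u(b,0)+d_u\theta_u(b',0).$$
Then $d_u\iota_u(b,b')=\iota_u(0,b)$, and $\iota_1\mathbf B=\Lambda$. By 2.5, $\iota_u=1+\kappa'+u\kappa''$, where
$$\kappa'(b,b')=(\nabla b',0),\qquad\kappa''(b,b')=(0,\ hb+(h\nabla-\varphi_1)b').$$
The operator $h\nabla-\varphi_1$ equals $-\varphi$ on $B^0$ and $-\varphi_1$ on $B^1$.

For $b\in B^i$ supported at $v$, we have $|b|_{\rho_0^p}\le\rho_0^{pN_v^i}\|b\|$. Also $N^0-N^1=N$, and $pN^i-N^{i'}\ge N$ for all $i,i'$. So (3.6.1) gives
$$\|\kappa'\|,\ \|\kappa''\|\le\varepsilon:=c_{\rho_0}\rho_0^{\min N_v}.$$
We take the $N_v$ so large that $\varepsilon\le p^{-a}$.

For a Fréchet space $F$, let $F\langle u\rangle$ be the space of power series whose coefficients tend to $0$.

**Lemma 3.7.** *(1) $\tilde\pi\iota_u$ is an automorphism of $\mathbf B\langle u\rangle$. It specializes to a topological automorphism of $\mathbf B$ for each $u\in\mathbb Z_p$.*

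*(2) There is a graded topological automorphism $\gamma$ of $X\oplus X[-1]$ which carries $\mathbf B$ onto $\Lambda$, carries $\bigoplus_{v\in S}\mathcal S(\mathcal O_v)$ onto itself, and is the identity on $\mathrm{Ker}\,\tilde\pi$.*

*Proof.* (1) Since $(\tilde\pi\kappa')^2=0$, we have
$$\tilde\pi\iota_u=(1+\tilde\pi\kappa')(1+ug),\qquad g=(1-\tilde\pi\kappa')\tilde\pi\kappa''.$$
Here $\|g\|\le\varepsilon$, and $|gw|_\rho\le c'_\rho|w|_{\rho^p}$ by (3.6.1). For $\rho=\rho_0^{1/p^j}$ and $n\ge j$, it follows that $|g^nw|_\rho\le c''_\rho\varepsilon^n\|w\|$. Hence $\sum(-ug)^n$ inverts $1+ug$.

(2) Put $\gamma=1+\delta$, where
$$\delta=(1-\tilde\pi)(\kappa'+\kappa'')(\tilde\pi\iota_1)^{-1}\tilde\pi.$$
Then $\delta$ is continuous and $\delta^2=0$. On $\mathbf B$ we have $\gamma=\iota_1(\tilde\pi\iota_1)^{-1}$. By (3.6.2), $|\delta x|_1\le p^{-a}|x|_1$. Since $p^a\mathcal Q\subset\mathcal P$, both $1+\delta$ and $1-\delta$ preserve $\bigoplus\mathcal S(\mathcal O_v)$. ∎

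**3.8.** We prove 3.4. By 3.7 (1), $\iota_1$ identifies $\Lambda$ topologically with $\mathbf B$ endowed with the differential $(b,b')\mapsto(0,b)$. This complex is contractible. By 3.7 (2),
$$\Lambda^\circ=\gamma(\mathcal P_N\oplus\mathcal Q_N[-1]),$$
which is compact. Finally, $\gamma$ reduces the last assertion to the same assertion for $\mathbf B$. That holds because $\bigoplus\mathcal S(\mathcal O_v)$ contains the open subgroup $\{|x|_1\le p^{-a}\}$ of $\mathrm{Ker}\,\pi$. ∎

The next result shows that $\mu_v$ has the volume expected from [BK] at good places. Its formula is not used in the proof of 3.5.

**Proposition 3.9.** *Assume (H), and let $v\in U$. Put $\mathcal A_v^+=\mathcal S(\mathcal R_v^+)/\mathcal S(\mathcal O_v^+)\subset\mathcal A_v$. The pro-$p$ groups $H^i(\mathcal A_v^+)=H^{i+1}(\mathcal S(\mathcal O_v^+))$ map continuously and openly to $A^i(K_v)$, and*
$$\mu_v(H^\bullet(\mathcal A_v^+))=[P_v(1)]\cdot\nu_v(\mathcal T(\mathcal O_v^+)).$$

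*Proof.* By 2.5 we may assume $\sigma(t)=\sigma_1(t)=t^p$. Over $\mathcal O_v^+$, the modules
$$\mathcal Q^0=\varphi(D)\oplus\bigoplus_{0<n<p}pt^n\varphi(D),\qquad\mathcal Q^1=pD'\otimes\omega$$
are free over $W(k_v)[[s]]$. Use bases of them for the frame. Then $B$ is stable under $\nabla$ and $\varphi$, so $\Lambda_v=\mathbf B$.

Thus $\mathcal S(\mathcal O_v^+)/\Lambda_v^\circ$ is the mapping fiber of
$$1-\varphi:\mathcal P(\mathcal O_v^+)/\mathcal P_N\to\mathcal Q(\mathcal O_v^+)/\mathcal Q_N.$$
The source and target are lattices in the finite dimensional space $X(\mathcal R_v^+)/B$. On this space $\varphi$ is nilpotent in degree $1$, and on the multiples of $t$ in degree $0$. So $\det(1-\varphi)$ is $P_v(1)$ in degree $0$ and $1$ in degree $1$. The mapping fiber therefore has finite cohomology, with $H^0=0$ and
$$\frac{\#H^1}{\#H^2}=[P_v(1)]\,\frac{\nu_v(\mathcal T(\mathcal O_v^+))}{\nu_v(\mathcal Q_N/\mathcal P_N)}.$$
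Both assertions follow from the long exact sequence. ∎

## 4. The determinant of the Selmer complex

In 4.1–4.3 we do not assume (H).

From now on, choose Haar measures $\nu_v^i$ on $\mathcal T^i(\mathcal O_v)$ which give volume $1$ to $\mathcal T^i(\mathcal O_v^+)$ for $v\in U$, and to $(\bigoplus_{v\in S}\mathcal T^i(\mathcal O_v))/\mathcal T^i(R)$. Their product is the adelic measure for which $\mathcal T^i(R_K)$ has covolume $1$. Fix frames at all $v\in S$.

**Lemma 4.1.** *For $N_0\gg0$, there is a graded finite free $\mathbb Z_p$-module $Z_0$ such that*
$$\bigoplus_{v\in S}\mathcal Q(\mathcal O_v)=\mathcal Q(R)\oplus Z_0\oplus\mathcal Q_{N_0},\qquad X=X(R)\oplus Z_0[1/p]\oplus\pi_0X.$$

*Proof.* By 2.4, $\mathcal Q(R)/p$ is discrete and cocompact in $\bigoplus\mathcal Q(\mathcal O_v)/p$. For $N_0\gg0$, its sum with the compact open subgroup $\mathcal Q_{N_0}/p$ is direct and has finite index. Let $Z_0$ be spanned by lifts of a basis of the quotient.

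The first decomposition holds modulo $p$, hence after completion. The modules $Z_0$ and $\mathcal Q_{N_0}$ are already complete. So for $x\in\bigoplus\mathcal Q(\mathcal O_v)$, the component of $x$ in the completion of $\mathcal Q(R)$ is overconvergent at each $v\in S$. It lies in $\mathcal Q(R)$ by 2.1.

The second decomposition follows, since $|x|_1<\infty$ on $\mathrm{Ker}\,\pi_0$. ∎

**4.2.** In 3.6, let $\xi$ be the restriction of the projection $X\to\pi_0X$ given by 4.1. Then $\tilde\pi$ kills $X(R)$. Put
$$Z=\bigoplus_{v\in S}\mathcal Q(\mathcal O_v)\Big/(\mathcal Q(R)+\mathcal Q_N),\qquad Z'=\bigoplus_{v\in S}\mathcal P(\mathcal O_v)\Big/(\mathcal P(R)+\mathcal P_N).$$
By 4.1, $Z$ is a lattice in the finite dimensional space $X_c/B$. For large $N_v$, the group $\mathcal Q_N/\mathcal P_N$ meets $\mathcal T(R)$ trivially. Then $Z'$ is a sublattice of $Z$, and
$$\tau:=\prod_{v\in S}\nu_v(\mathcal Q_{N_v}/\mathcal P_{N_v})=\frac{(Z^1:Z'^1)}{(Z^0:Z'^0)}.$$

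Define the *Selmer complex*
$$\mathcal C=\bigoplus_{v\in S}\mathcal S(\mathcal O_v)\Big/(\mathcal S(R)+\Lambda^\circ).$$
By 3.7, $\gamma$ induces an isomorphism of graded modules $Z'\oplus Z[-1]\cong\mathcal C$. So $\mathcal C$ is a complex of finite free $\mathbb Z_p$-modules in degrees $0,1,2$. Moreover $\Lambda$ injects into $\mathcal S_c$, and $\mathcal C[1/p]=\mathcal S_c/\Lambda$ is quasi-isomorphic to $\mathcal S_c$. The long exact sequence of the mapping fiber gives
$$\det\mathcal C[1/p]\cong\det H^\bullet(X_c)\otimes\det H^\bullet(X_c)^{-1}\cong\mathbb Q_p.\tag{4.2.1}$$

**Theorem 4.3.** *For every $D$ as in 2.2, all frames and all large $N_v$, the isomorphism (4.2.1) carries $\det\mathcal C$ onto $\tau^{-1}\mathbb Z_p$.*

*Proof.* Identify $Z[1/p]$ with the kernel of $\tilde\pi$ on $X_c$. Then $X_c=B\oplus Z[1/p]$ is a Fréchet space. The maps $\nabla$ and $\varphi$ on it are continuous, by (3.6.1) and (3.6.2).

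Let $T=\mathbb Q_p\langle u\rangle$, and give
$$\mathcal C_u=\mathcal S_c\langle u\rangle/\iota_u(\mathbf B\langle u\rangle)$$
the differential $d_u$. We trivialize $\det_T\mathcal C_u$ in two ways.

First, by 3.7 (1), the map $(Z\oplus Z[-1])\otimes T\to\mathcal C_u$ is an isomorphism of graded modules. Cancelling the two copies of $Z$ gives a trivialization $\alpha(u)$. Since $\gamma$ is the identity on $\mathrm{Ker}\,\tilde\pi$, the lattice $\mathcal C$ corresponds at $u=1$ to $Z'\oplus Z[-1]$. So $\alpha(1)$ carries $\det\mathcal C$ onto $\tau^{-1}\mathbb Z_p$.

Second, $X_c$ has finite dimensional cohomology. By the open mapping theorem, it is continuously homotopy equivalent to $H^\bullet(X_c)$. As $\iota_u(\mathbf B\langle u\rangle)$ is acyclic, $\mathcal C_u$ is quasi-isomorphic to the mapping fiber of $1-u\varphi$ on $H^\bullet(X_c)\otimes T$. This gives a trivialization $\alpha'(u)$, and $\alpha'(1)$ is (4.2.1).

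The ratio $\alpha/\alpha'$ is a unit of $T$, so its absolute value is constant on the closed unit disc. We compute it at $u=0$. There the complex is acyclic, and $\alpha'(0)$ is, up to sign, the trivialization given by acyclicity. For $z\in Z$ we have
$$d_0(z,0)=(\nabla z,z)\equiv((1-\tilde\pi)\nabla z,\ z)\quad\bmod\iota_0\mathbf B.$$
Thus the decomposition $Z\oplus d_0Z$ differs from $Z\oplus Z[-1]$ by a unipotent transformation. Hence $\alpha(0)=\pm\alpha'(0)$, and therefore $\alpha(1)/\alpha'(1)\in\mathbb Z_p^\times$. ∎

**4.4.** Assume (H) from now on. Then $H^2(\mathcal C)$ is finite, and
$$H^0(\mathcal S_c)=\mathrm{Ker}(1-\varphi\,|\,H^1_c),\qquad H^1(\mathcal S_c)=\mathrm{Coker}(1-\varphi\,|\,H^1_c).$$
Let $r$ be their common dimension. For $i=0,1$, let $\Gamma_i$ be the image of $H^i(\mathcal C)$ in $H^i(\mathcal S_c)$.

An isomorphism $\beta:H^0(\mathcal S_c)\to H^1(\mathcal S_c)$ also trivializes $\det\mathcal C[1/p]$. This trivialization is $\lambda(\beta)$ times (4.2.1), where $\lambda(\beta)$ depends only on $\beta$ and $(H^\bullet_c,\varphi)$. Computing the image of $\det\mathcal C$ from the cohomology of $\mathcal C$, we obtain from 4.3
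$$[\lambda(\beta)]=\tau\cdot[\det(\beta;\Gamma_0,\Gamma_1)]\cdot\frac{\#H^1(\mathcal C)_{\rm tors}}{\#H^2(\mathcal C)}.\tag{4.4.1}$$
The determinant is taken in bases of the indicated lattices.

Let $\beta_0$ be the map induced by the identity of $H^1_c$. By 2.6 (2), $\mathrm{ord}_{u=1}L_U(D,u)\ge r$, with equality exactly when $\beta_0$ is bijective. In that case
$$\lambda(\beta_0)=\pm\lim_{u\to1}(1-u)^{-r}L_U(D,u).\tag{4.4.2}$$

## 5. Mordell–Weil groups and duality

**5.1.** Define
$$A(K)=\mathrm{Ker}\Big(H^1(\mathcal S(R_K))\to\prod_vH^1(\mathcal S(\mathcal R_v))\Big),\qquad A'(K)=H^1(\check{\mathcal S}(R_K)).$$
These are the analogues of the global $H^1_f$ of $D$ and the global $H^1_g$ of $\check D$.

**Proposition 5.2.** *(1) We have $A(K)\otimes\mathbb Q=H^0(\mathcal S_c)$. The map $\check{\mathcal S}(R)[1/p]\to\check{\mathcal S}(R_K)[1/p]$ is a quasi-isomorphism, and $A'(K)\otimes\mathbb Q$ is dual to $H^1(\mathcal S_c)$.*

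*(2) The torsion subgroups of $A(K)$ and $A'(K)$ are $H^0(K,D\otimes\mathbb Q/\mathbb Z)$ and $H^0(K,\check D\otimes\mathbb Q/\mathbb Z)$. The quotients by them are free $\mathbb Z_p$-modules of rank $r$.*

*Proof.* (1) Since $H^0(\mathcal S(\mathcal R_v))=0$, we have
$$H^0(\mathcal S_c)=\mathrm{Ker}\Big(H^1(\mathcal S(R))\otimes\mathbb Q\to\bigoplus_{v\in S}H^1(\mathcal S(\mathcal R_v))\Big).$$
These classes also vanish at $v\in U$, because $\mathcal S(\mathcal R_v^+)$ is acyclic. By excision for $H^\bullet_c$ and the condition $P_v(1)\ne0$, the cohomology of $\mathcal S_c$ does not change when $U$ shrinks.

The residue pairing is invariant under Frobenius. So by 2.6 (1), $H^i(\mathcal S_c)$ is dual to $H^{2-i}(\check{\mathcal S}(R))\otimes\mathbb Q$, and the latter does not change either. Passing to the limit over $U$ proves (1).

(2) The argument is the same for $D$ and $\check D$. By (H) and 2.6 (3), $H^0(\mathcal S(\hat R_K))=0$. This gives the description of the torsion. Also $H^1(\mathcal S(R))\otimes\mathbb Q\to H^1(\mathcal S(\hat R_K))\otimes\mathbb Q$ is injective, by 2.6 (3) applied to splittings of extensions.

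We claim that $d$ on the Banach space $\mathcal S^0(\hat R_K)[1/p]$ is bounded below. If not, there are $x_n$ of norm $1$ with $dx_n\to0$. Embed $\hat R_K$ in $W(\bar K)$ compatibly with Frobenius. By the Dieudonné–Manin theorem, $1-\varphi$ is surjective on $D\otimes W(\bar K)[1/p]$, and its kernel has finite dimension over $\mathbb Q_p$. By the open mapping theorem, the distance from $x_n$ to this kernel tends to $0$. Hence a subsequence converges. Its limit is a non-zero cocycle, a contradiction.

So the coboundaries are closed in $\mathcal S^1(\hat R_K)[1/p]$. Suppose that a line $\mathbb Q_pz$ lies in the image of $A(K)$ in $A(K)\otimes\mathbb Q$. A cocycle representing $z$ is then congruent to a coboundary modulo every $p^n\mathcal S^1(\hat R_K)$. It is therefore a coboundary over $\hat R_K[1/p]$, and $z=0$. Finally, a $\mathbb Z_p$-submodule of $\mathbb Q_p^r$ containing no line is finitely generated. ∎

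**5.3.** Let $\mathcal A(\mathbb A)$ be the restricted product of the $\mathcal A_v$ with respect to the $\mathcal A_v^+$. It contains $\mathcal K=\mathcal S(R_K)\otimes\mathbb Q/\mathbb Z$. Put $\mathcal Y=\mathcal A(\mathbb A)/\mathcal K$.

The map of torsion-free complexes
$$\mathcal S(R_K)/\mathcal S(R)\to\bigoplus_{v\in U}\mathcal S(\mathcal O_v)/\mathcal S(\mathcal O_v^+)$$
is bijective modulo $p$, by 2.4 and because $U$ is affine. So it is bijective after tensoring with $\mathbb Q/\mathbb Z$, and its target then becomes $\bigoplus_{v\in U}\mathcal A_v/\mathcal A_v^+$. It follows that $\mathcal Y=\mathcal W/\mathcal W^\circ$, where
$$\mathcal W=\Big(\prod_{S}\mathcal S(\mathcal R_v)\times\prod_{U}\mathcal S(\mathcal R_v^+)\Big)\Big/\mathcal S(R)[1/p],$$
$$\mathcal W^\circ=\Big(\prod_{S}\mathcal S(\mathcal O_v)\times\prod_{U}\mathcal S(\mathcal O_v^+)\Big)\Big/\mathcal S(R).$$
The projection $\mathcal W\to\mathcal S_c$ is a quasi-isomorphism. The complex $\mathcal W^\circ$ is torsion-free, and is $p$-adically complete by 4.2.

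**Proposition 5.4.** *The residue pairing gives an isomorphism $H^1(\mathcal Y)\cong\mathrm{Hom}_{\mathbb Z_p}(A'(K),\mathbb Q_p/\mathbb Z_p)$. It is compatible with the isomorphism $H^1(\mathcal W)\cong\mathrm{Hom}_{\mathbb Z_p}(A'(K),\mathbb Q_p)$ of 5.2.*

*Proof.* We first find the dual of $\mathcal W^\circ$. We work over $R_K$. Let $\mathrm{Tr}:\omega\to\omega$ be the trace of $\sigma$. It lifts the Cartier operator and preserves the traces of residues.

For $M=\mathcal P^i$ or $\mathcal Q^i$, let $M^\perp\subset\check X^{1-i}$ be the dual lattice under the perfect $\sigma(R_K)$-bilinear pairing $\mathrm{Tr}(xy)$. The lattice dual to $D'$ is $p\check D'\otimes\omega$, and the Cartier operator kills exact forms. Hence
$$\mathcal Q^\perp=[\check D'\to p\check D'\otimes\omega+\nabla\check D'],\qquad\mathcal P^\perp=\mathrm{DR}(\check D)+\mathcal Q^\perp.$$
Define $\psi$ on $\check X$ by $x\,\psi(y)=\mathrm{Tr}(\varphi(x)y)$. It is adjoint to $\varphi$ for the residue pairing, and $\psi\check\varphi=1$. Let $\mathcal S^\perp$ be the mapping fiber of $\psi-1:\mathcal Q^\perp\to\mathcal P^\perp$. The sum of the traces of residues gives a map of complexes
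$$\mathcal W^\circ\to\mathrm{Hom}(\mathcal S^\perp,\mathbb Z_p)[-2].$$
It is an isomorphism. Indeed, both sides are complete and torsion-free, and modulo $p$ it is termwise the duality between $\mathbb A/K$ and $\Omega^1_K$. Here and below we use that $\mathrm{Ext}^1_{\mathbb Z_p}(M,\mathbb Z_p)=0$ for torsion-free $M$.

Next we compare $\mathcal S^\perp$ with $\check{\mathcal S}$. Let $\mathcal F$ be the mapping fiber of $1-\check\varphi:\mathrm{DR}(\check D)\to\mathcal P^\perp$. We have maps
$$\check{\mathcal S}\subset\mathcal F\xrightarrow{(\check\varphi,1)}\mathcal S^\perp.$$
Put $G=\check D'/p\check D'$, and let $G'\subset G$ be the image of $\check D\cap\check D'$. The complex
$$\mathcal Q^\perp/\check{\mathcal Q}=[G/G^{\nabla}\to\nabla G]$$
is acyclic. The image of $\mathrm{DR}(\check D)\cap\mathcal Q^\perp$ in it is $[G'/G'^{\nabla}\to(G'\otimes\omega)\cap\nabla G]$. Now $G$ is spanned by horizontal elements and $G'$ is stable under $\nabla$. By Cartier descent, $G'$ has a $\nabla$-stable complement. So this image is acyclic too.

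Therefore $\mathcal P^\perp/(\mathrm{DR}(\check D)+\check{\mathcal Q})$ is acyclic. The quotient $\mathcal F/\check{\mathcal S}$ is the mapping fiber of the inclusion $\mathrm{DR}(\check D)/\check{\mathcal P}\to\mathcal P^\perp/\check{\mathcal Q}$, so it is acyclic.

The map $\check\varphi:\mathrm{DR}(\check D)\to\check{\mathcal Q}$ is a quasi-isomorphism modulo $p$, by the Cartier isomorphism ([Ka] 3.14 with index $\ll0$). Since $\mathcal Q^\perp/\check{\mathcal Q}$ is acyclic, so is $\mathcal F\to\mathcal S^\perp$. Thus $\check{\mathcal S}\to\mathcal S^\perp$ is a quasi-isomorphism modulo $p$.

The pairing now maps $0\to\mathcal W^\circ\to\mathcal W\to\mathcal Y\to0$ to the exact sequence obtained by applying $\mathrm{Hom}(\check{\mathcal S}(R_K),-)[-2]$ to $0\to\mathbb Z_p\to\mathbb Q_p\to\mathbb Q_p/\mathbb Z_p\to0$. The first vertical map is a quasi-isomorphism by the above and by completeness. The second is one by 2.6 (1) and 5.2 (1). Hence so is the third. ∎

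## 6. The Tamagawa number formula

**6.1.** Following [BK], define
$$\text{Ш}(D)=\mathrm{Ker}\left(\frac{H^1(K,D\otimes\mathbb Q/\mathbb Z)}{A(K)\otimes\mathbb Q/\mathbb Z}\to\prod_v\frac{H^1(K_v,D\otimes\mathbb Q/\mathbb Z)}{A^0(K_v)\otimes\mathbb Q/\mathbb Z}\right).$$

The map $\beta_0$ and 5.2 give the *height pairing* $A(K)\times A'(K)\to\mathbb Q_p$. It is the cup product in rigid cohomology. Let $\mathrm{Reg}(D)$ be its discriminant on the quotients by torsion.

Let $J$ be the Pontryagin dual of the discrete group $H^0(K,\check D\otimes\mathbb Q/\mathbb Z)$. Put $A^i(\mathbb A)=H^i(\mathcal A(\mathbb A))$. By 5.4 we have a map $A^1(\mathbb A)\to J$.

We shall see in 6.3 that $A^i(\mathbb A)$ is the restricted product of the $A^i(K_v)$ with respect to the $H^i(\mathcal A_v^+)$. By 3.9, the product
$$\mu=\prod_v\,[P_v(1)]^{-1}\mu_v$$
is then a measure on $(A^0(\mathbb A),A^1(\mathbb A))$, independent of $U$. We call it the *Tamagawa measure*.

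**Theorem 6.2.** *Let $D$ be an $F$-crystal on $U$ whose isocrystal is overconvergent, and assume (H).*

*(1) The group $\text{Ш}(D)$ is finite. The group $A(K)_{\rm tors}$ is discrete and cocompact in $A^0(\mathbb A)$. The map $A^1(\mathbb A)\to J$ is a local isomorphism, so $\mu^1$ induces a Haar measure on $J$.*

*(2) We have $\mathrm{ord}_{u=1}L(D,u)\ge r=\mathrm{rank}\,A(K)$, with equality if and only if $\mathrm{Reg}(D)\ne0$.*

*(3) If equality holds, then $L^*(D)=\lim_{u\to1}(1-u)^{-r}L(D,u)$ satisfies*
$$[L^*(D)]=\#\text{Ш}(D)\cdot[\mathrm{Reg}(D)]\cdot\frac{\mu^0(A^0(\mathbb A)/A(K)_{\rm tors})}{\mu^1(J)}.$$

We prove 3.5 and 6.2 together in 6.3–6.5.

**6.3.** Fix frames and large $N_v$ for $v\in S$. Put
$$\mathcal N=\prod_{v\in S}\Lambda_v/\Lambda_v^\circ\times\prod_{v\in U}\mathcal A_v^+,\qquad E^i=H^i(\mathcal N),\qquad\mathcal C_\infty=\mathcal C\otimes\mathbb Q/\mathbb Z.$$
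The $E^i$ are pro-$p$ groups, and $E^2=0$. By 4.2 and 5.3, we have an exact sequence
$$0\to\mathcal K\oplus\mathcal N\to\mathcal A(\mathbb A)\to\mathcal C_\infty\to0.\tag{6.3.1}$$
Hence $A(K)_{\rm tors}\oplus E^0$ injects into $A^0(\mathbb A)$. Moreover $H^0(\mathcal C_\infty)$ has a filtration whose successive quotients, starting with the subgroup, are
$$I=A^0(\mathbb A)/(A(K)_{\rm tors}\oplus E^0),\qquad\mathrm{Sel}=\mathrm{Ker}(H^1(\mathcal K)\to A^1(\mathbb A)),$$
$$I'=\mathrm{Ker}(E^1\to H^1(\mathcal Y)).$$

The maximal divisible subgroup of $H^0(\mathcal C_\infty)$ is $H^0(\mathcal S_c)/\Gamma_0$, and its index is $\#H^1(\mathcal C)_{\rm tors}$. It has zero image in $I'$, because a pro-$p$ group has no non-zero divisible subgroup. So $I'$ is finite.

Consequently the kernels of $E_v^i\to A^i(K_v)$ for $v\in S$, and of $H^i(\mathcal A_v^+)\to A^i(K_v)$ for $v\in U$, are all finite and almost all zero. This proves the first assertion of 3.5 and the description of $A^i(\mathbb A)$ in 6.1. By (3.1.1), it also gives $\text{Ш}(D)=\mathrm{Sel}/(A(K)\otimes\mathbb Q/\mathbb Z)$.

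Let $\Gamma=A(K)/\text{torsion}$, a lattice in $H^0(\mathcal S_c)$ by 5.2. The connecting map of (6.3.1) induces on $H^0(\mathcal S_c)=A(K)\otimes\mathbb Q$ the natural map to $H^1(\mathcal K)$. So the divisible subgroup maps onto $A(K)\otimes\mathbb Q/\mathbb Z$, with kernel $\Gamma/\Gamma_0$. Hence $I$ and $\text{Ш}(D)$ are finite, and
$$\#H^1(\mathcal C)_{\rm tors}=\frac{\#I\cdot\#\text{Ш}(D)\cdot\#I'}{(\Gamma:\Gamma_0)}.\tag{6.3.2}$$

**6.4.** From (6.3.1) we also get the exact sequence
$$0\to I'\to E^1\to H^1(\mathcal Y)\to H^1(\mathcal C_\infty)\to0.$$
Let $\Gamma'=\mathrm{Hom}(A'(K),\mathbb Z_p)$, a lattice in $H^1(\mathcal S_c)$. By 5.4, $J$ is the quotient of $H^1(\mathcal Y)$ by the subgroup $H^1(\mathcal S_c)/\Gamma'$. This subgroup maps, with kernel $\Gamma_1/\Gamma'$, onto the divisible part $H^1(\mathcal S_c)/\Gamma_1$ of $H^1(\mathcal C_\infty)$.

Therefore $E^1\to J$ has kernel of order $\#I'\cdot(\Gamma_1:\Gamma')$, and cokernel $H^2(\mathcal C)$. It is continuous, since residues are continuous. This completes the proof of 6.2 (1).

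**6.5.** For $v\in S$, define $\mu_v$ by (3.5.1), using the chosen frame and $N_v$. Let $\mu_S$ be the product of these measures with, for $v\in U$, the measures giving volume $1$ to both groups $H^i(\mathcal A_v^+)$. Then $\mu_S(E^\bullet)=\tau$. By 6.3 and 6.4,
$$\mu_S^0(A^0(\mathbb A)/A(K)_{\rm tors})=\#I\cdot\mu_S^0(E^0),\qquad\mu_S^1(J)=\frac{\#H^2(\mathcal C)\cdot\mu_S^1(E^1)}{\#I'\cdot(\Gamma_1:\Gamma')}.$$
For any isomorphism $\beta$ as in 4.4, we have
$$[\det(\beta;\Gamma_0,\Gamma_1)]=(\Gamma:\Gamma_0)\,(\Gamma_1:\Gamma')\,[\det(\beta;\Gamma,\Gamma')].$$
Substituting these equalities and (6.3.2) in (4.4.1), we obtain
$$[\lambda(\beta)]=\#\text{Ш}(D)\cdot[\det(\beta;\Gamma,\Gamma')]\cdot\frac{\mu_S^0(A^0(\mathbb A)/A(K)_{\rm tors})}{\mu_S^1(J)}.\tag{6.5.1}$$

In (6.5.1), only $\mu_S$ involves the frames and the integers $N_v$. Hence $\mu_S$ is independent of them. The choices at different places are independent of each other. Changing the choice at one place $v$ alone, we see that $\mu_v$ does not change. This proves 3.5.

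Finally, take $\beta=\beta_0$ when this map is bijective. We have
$$\mu=\mu_S\prod_{v\in S}[P_v(1)]^{-1},\qquad L(D,u)=L_U(D,u)\prod_{v\in S}P_v(u)^{-1}.$$
So 6.2 (2) follows from 4.4, and 6.2 (3) follows from (4.4.2) and (6.5.1). ∎

We now combine all primes. Let $V$ be a smooth projective variety over $K$, and let $M=h^m(V)(j)$ with $m-2j\le-3$. Choose $U$ over which $V$ has good reduction. The crystalline realization of $M$ is overconvergent ([MT]), and its Euler factors on $U$ are the rational polynomials given by the $\ell$-adic realizations ([KM]).

Let $D$ be any $F$-crystal with this isocrystal; one exists after shrinking $U$. For $\ell\ne p$, let $T_\ell$ be any Galois stable lattice in the $\ell$-adic realization. For $F=K$ or $K_v$, put $A_\ell(F)=H^0(F,T_\ell\otimes\mathbb Q/\mathbb Z)$. By weights, this is $H^1_f(F,T_\ell)$. Let $J_\ell$ be the dual of $H^0(K,T_\ell^*(1)\otimes\mathbb Q/\mathbb Z)$. Let $\text{Ш}_\ell\subset H^1(K,T_\ell\otimes\mathbb Q/\mathbb Z)$ be the group of everywhere locally trivial classes.

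Define $A_M(K_v)$, $A_M(K)$, $J_M$ and $\text{Ш}(M)$ as the products of $A^0(K_v)$, $A(K)$, $J$ and $\text{Ш}(D)$ with the corresponding groups for all $\ell\ne p$. Let $A_M(\mathbb A)$ be the restricted product of the $A_M(K_v)$. Normalize $\mu_v^1(H^1(\mathcal A_v^+))=1$ for $v\in U$, and use counting measures on the prime-to-$p$ factors. Let $\mu_M$ be the product of the local measures, *without* convergence factors.

**Theorem 6.6.** *The prime-to-$p$ factors above are finite, the product defining $\mu_M$ converges, $\text{Ш}(M)$ is finite, and*
$$\mu_M^0(A_M(\mathbb A)/A_M(K))=\frac{\mu_M^1(J_M)}{\#\text{Ш}(M)}.$$
*If $J$ is finite, we may take $\mu_M^1$ to be the counting measure, and the numerator is $\#H^0(K,M^*(1)\otimes\mathbb Q/\mathbb Z)$.*

*Proof.* The Euler product $L=\prod_{v\in U}P_v(1)^{-1}$ converges absolutely to a positive rational number. By 2.7, (H) holds and $r=0$. So (6.5.1) computes the $p$-part of $L$.

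For $\ell\ne p$ we recall the argument of [BK]. The groups $H^i_c(U,T_\ell)$ are finite, and vanish unless $i=2,3$. Duality gives $H^3_c(U,T_\ell)=J_\ell$, and we have an exact sequence
$$0\to A_\ell(K)\to\bigoplus_{v\in S}A_\ell(K_v)\to H^2_c(U,T_\ell)\to\text{Ш}_\ell\to0.$$
By [Ka] 5.3,
$$|L|_\ell^{-1}\cdot\#A_\ell(K)\cdot\#J_\ell=\#\text{Ш}_\ell\cdot\prod_{v\in S}\#A_\ell(K_v).$$
The orders of $A_\ell(K)$ and $J_\ell$ are bounded by the $\ell$-parts of the Euler factors of $M$ and $M^*(1)$ at one good place, evaluated at $1$. These are non-zero rational numbers. So the left side is $1$ for almost all $\ell$, and hence so is each factor on the right.

For $v\in U$ we have $\#A_\ell(K_v)=|P_v(1)|_\ell^{-1}$. Together with 3.9, this shows that the local volume at $v$ is $P_v(1)$. Thus $\mu_M$ converges. It equals $L^{-1}$ times the measure with volume $1$ at each $v\in U$. Multiplying the formulas for all primes gives the theorem. ∎

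## 7. Complements

**7.1.** The group $J$ can be infinite, even for a constant motive. Let $\check D$ be the constant crystal with basis $e_1,e_2$ and
$$\check\varphi e_1=p^{-1}e_2,\qquad\check\varphi e_2=-p^2e_1.$$
Then $D$ is a lattice in the realization of $h^1(E)(2)$, for an elliptic curve $E/\mathbb F_p$ of trace zero. Its weight is $-3$.

For $f\in R_K$ put $y=fe_1+p^{-1}\sigma(f)e_2$ and
$$z=\check\varphi y=p^{-1}\sigma(f)e_2-p\sigma^2(f)e_1.$$
We have $(1-\check\varphi)y\in\check D$, so $(1-\check\varphi)z\in\check{\mathcal Q}^0$. Also $\nabla z\in\langle p^3e_1,e_2\rangle\otimes\omega=\check{\mathcal P}^1$. So $z$ defines a class in $H^0(K,\check D\otimes\mathbb Q/\mathbb Z)$. This class is additive in $f$, and is non-zero unless $p\mid f$. Hence the numerator of the original Bloch–Kato formula is infinite here.

**7.2.** Suppose that $D$ extends to $v$ with a log pole. In the proof of 3.9, replace $D$, $D'$ and $\omega$ over $\mathcal O_v^+$ by $tD$, $tD'$ and $\mathcal O_v^+\,dt/t$. This gives the complexes ${}^-\mathcal S$ and ${}^-\mathcal T$ of [Ka] 4.9. Now $\varphi$ is nilpotent on the whole finite dimensional quotient. So the same proof gives
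$$\mu_v\big(H^{\bullet+1}({}^-\mathcal S(\mathcal O_v^+))\big)=\nu_v\big({}^-\mathcal T(\mathcal O_v^+)\big).$$
Thus in the semi-stable case $\mu_v$ gives measures on the groups proposed in [Ka] 6.4 (1).

**7.3.** In weight $-1$, the group $A(K)$ is defined by cohomology. We do not prove that it is spanned by algebraic cycles, nor that $\mathrm{Reg}(D)\ne0$. These belong to the Tate conjecture; by 4.4, the second is the semisimplicity of $\varphi$ on $H^1_c$ at the eigenvalue $1$. Theorem 4.3 and formula (6.5.1) need neither. For abelian varieties, we have not compared $\mu_v$ with the Néron measure used in [KT].
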